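# A short proof of the Birman exact sequence for 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banks determined the kernel of the point-pushing homomorphism for every compact 3-manifold. We give a short proof of her theorem that uses no group presentations and no classification of Seifert fibrations. The main step shows that, in a Seifert bundle with infinite fundamental group, a central element that is not a power of the fibre forces a product geometry. The circle actions and the five exceptional manifolds can then be read off directly.

## 1. Introduction

Let $M$ be a compact connected 3-manifold, possibly non-orientable and possibly with boundary. Fix $p\in\operatorname{int}M$, and put $M_p=M\setminus\{p\}$ and $\Gamma=\pi_1(M,p)$. Let $\Gamma^+$ be the subgroup of orientation-preserving loops, and set
$$C=Z(\Gamma)\cap\Gamma^+.$$
We write $\operatorname{Mod}$ for the group of isotopy classes of homeomorphisms, $\mathbb M$ for the Möbius band and $\mathbb K$ for the Klein bottle.

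A *Seifert bundle* is a compact 3-manifold decomposed into circles, locally modelled on the mapping torus of a finite-order isometry of a disc (or of a half-disc, at the boundary). Reflections are allowed.

**Theorem (Banks [2]).** *There is an exact sequence*
$$1\to K\to\Gamma\to\operatorname{Mod}(M_p)\to\operatorname{Mod}(M)\to1$$
*with the following properties.*

1. *$K$ is trivial unless $M$ is prime and is a Seifert bundle whose fibres are the orbits of a circle action.*
2. *For such $M$, the group $K$ equals $C$ and is generated by the regular fibres of such bundle structures.*
3. *If $K\ne1$, then $K$ is cyclic, and is finite exactly when $\Gamma$ is, with five exceptions. For $T^3$ we have $K\cong\mathbb Z^3$. We have $K\cong\mathbb Z^2$ for $T^2\times I$, for $\mathbb M\times S^1$, for $\mathbb K\times S^1$, and for the mapping torus of the involution of $\mathbb K=\mathbb M\cup\mathbb M$ that interchanges the two copies of $\mathbb M$.*

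### Previous work

The sequence is due to Birman [4], and the centrality of $K$ is an instance of an observation of Gottlieb [7]. Banks obtained partial results in [1] and, following a suggestion of Hatcher, the full theorem in [2]. Hers is the only proof of the full statement that I know. After reducing to Seifert bundles, it derives presentations of their groups and computes the centres in ten algebraic lemmas and fourteen lemmas on families of bundles. It also uses the classification of the alternative fibrations of small Seifert spaces.

Parts of the theorem can be approached through larger theories. These include torus actions on aspherical Seifert manifolds [11] and the generalised Smale conjecture for orientable geometric manifolds (surveyed in [3]). Neither is used here.

### What is new

The new contribution is the proof. Section 2 is essentially Banks's reduction, reproved for completeness. Sections 3 and 4 replace all the rest of her argument. Lemmas 5 and 6 treat closed and bounded, orientable and non-orientable bundles together, and never examine the exceptional fibres. The five exceptions come from the discrete groups of isometries of an interval or a line.

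The individual tools are classical. Bounded displacement of central elements is used as in Lawson–Yau [10]. The averaging in Lemma 6 is the idea behind the Conner–Raymond Seifert construction [11]. The complex structure in Section 3 goes back to Hopf and Seifert–Threlfall; compare [14, §4] and [16, §4.4]. We prove what we need of each.

### Results used without proof

We use the same two deep theorems as [2].

**(A) Elliptisation** (Perelman; see [12]). A closed orientable 3-manifold with finite fundamental group is the quotient of $S^3$ by a finite subgroup of $SO(4)$ acting freely. This includes the Poincaré conjecture.

**(B) The Seifert fibre space theorem.** Let $N$ be a compact irreducible 3-manifold with no $\mathbb{RP}^2$ boundary component. If $\pi_1N$ is infinite and has a non-trivial cyclic normal subgroup, then $N$ is a Seifert bundle. The orientable case was completed in [5, 6]. The non-orientable case is [8, Theorem 1] together with the Poincaré conjecture. See [13] for the history.

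We also use two textbook facts.

**(C)** If a Seifert bundle has infinite fundamental group, its regular fibre has infinite order [14, Lemma 3.2]. For a bundle with boundary, apply the closed case to its double, which retracts onto it.

**(D)** If a discrete group acts smoothly, properly and cocompactly on a connected surface, it preserves a metric of constant curvature with geodesic boundary. This is the uniformisation of closed good 2-orbifolds [15, Theorem 13.3.6]. If the surface has boundary, apply it to the double, adjoining the doubling reflection to the group.

## 2. Reduction

Evaluation at $p$ is a fibre bundle $\operatorname{Homeo}(M)\to\operatorname{int}M$ with fibre $\operatorname{Homeo}(M,p)$. Since $M$ is the one-point compactification of $M_p$, we have $\pi_0\operatorname{Homeo}(M,p)=\operatorname{Mod}(M_p)$. The homotopy sequence of this bundle gives the sequence in the Theorem. It identifies $K$ with the group of *tracks* $s\mapsto H_s(p)$ of loops of homeomorphisms $H_s$ with $H_0=H_1=\mathrm{id}$.

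**Lemma 1.** *We have $K\le C$. If some component of $\partial M$ is $S^2$ or $\mathbb{RP}^2$, then $K=1$.*

*Proof.* For a loop $\sigma$ at $p$, the torus $(s,u)\mapsto H_s(\sigma(u))$ shows that the track commutes with $\sigma$. The maps $H_s$ carry a local orientation along the track, and $H_1=\mathrm{id}$, so the track preserves orientation.

The tracks of all points of $M$ are freely homotopic. The track of a boundary point stays in its boundary component, and preserves orientation there because the boundary is collared. Such a loop in $S^2$ or $\mathbb{RP}^2$ is null-homotopic. ∎

Call $z\in\Gamma$ *realised* if it is the track of a smooth action of $\mathbb R/\mathbb Z$ on $M$, not necessarily effective. Realised elements lie in $K$, and their powers are realised.

Let $\Gamma$ act by deck transformations on the universal cover $X$ of $M$. A flow on $X$ that commutes with $\Gamma$ descends to $M$. Hence:

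> $(*)$ If $z\in\Gamma$ is the time-one map of a smooth flow on $X$ commuting with $\Gamma$, then $z$ is realised.

**Proposition 2.** *Suppose that $C\neq1$ and that no component of $\partial M$ is $S^2$ or $\mathbb{RP}^2$. Then $M$ is prime, every element of $C$ is realised, and statement 3 of the Theorem holds with $C$ in place of $K$.*

*Proof of the Theorem from Proposition 2.* If $\partial M$ contains $S^2$ or $\mathbb{RP}^2$, then $K=1$ and $M$ is not a Seifert bundle. If $C=1$, then $K=C=1$. In all other cases, Lemma 1 and Proposition 2 give $K=C$, primeness and statement 3.

Let $1\neq z\in K$. An action realising $z$ has no fixed point, since all its tracks are freely homotopic. Divide the circle by the finite kernel of this action. By the slice theorem, the orbits form a Seifert bundle. Its regular fibre is the track of the effective action, so it lies in $K$, and $z$ is a power of it. This proves statements 1 and 2. ∎

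From now on we assume the hypotheses of Proposition 2.

**Lemma 3.** *$M$ is prime. Moreover, either $M=S^3/\Gamma$ with $\Gamma<SO(4)$, or $\Gamma$ is infinite and $M$ is a Seifert bundle.*

*Proof.* Let $N$ be a compact connected 3-manifold with finite fundamental group and no $S^2$ or $\mathbb{RP}^2$ in its boundary. Its rational Betti numbers satisfy
$$1+b_2-b_3=\chi(N)=\tfrac12\chi(\partial N)\le0.$$
Thus $b_3=1$, so $N$ is closed and orientable, and (A) applies to it. This gives the first alternative when $\Gamma$ is finite.

A non-trivial free product has trivial centre. So if $M=M_1\#M_2$, one summand is simply connected, and by the previous paragraph it is $S^3$. Hence $M$ is prime.

A prime manifold is irreducible or is one of the two $S^2$-bundles over $S^1$ [9, Lemma 3.13]. Those two are Seifert bundles, and (B) covers irreducible $M$ with $\Gamma$ infinite. ∎

## 3. Finite fundamental group

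**Lemma 4.** *Let $\Gamma<SO(4)$ be finite and act freely on $S^3$. Then $Z(\Gamma)$ is cyclic and all its elements are realised.*

*Proof.* The abelian group $Z(\Gamma)$ preserves a 2-plane and acts freely on its unit circle, so it is cyclic. By freeness, the only possible involution in $\Gamma$ is $-I$.

Let $z\in Z(\Gamma)$ with $z\ne-I$. Then $-1$ is not an eigenvalue of $z$, since otherwise $z^2$ would fix a unit vector and $z$ would be an involution. The principal logarithm $Y$ of $z$ is therefore defined. It is real, skew-symmetric and a polynomial in $z$. So $(*)$ applies to the flow $e^{sY}$.

It remains to realise $-I$ when $-I\in\Gamma$. Write elements of $SO(4)$ as $x\mapsto axb^{-1}$ with $a,b$ unit quaternions. This embeds $G=\Gamma/\{\pm I\}$ in $SO(3)\times SO(3)$. We claim that one of its projections $G_1,G_2$ is cyclic.

No element of $G$ is a half-turn in both factors. Indeed, a lift would have $a^2=b^2=-1$, and so would be an involution of $\Gamma$ other than $-I$. Thus every involution of $G$ lies in one of the factors. Taking products shows that they all lie in the same factor, say the first. The kernel of $G\to G_1$ then has odd order, so a Sylow 2-subgroup $S$ of $G$ is isomorphic to one of $G_1$.

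If $G_1$ is not cyclic, it is dihedral, $A_4$, $S_4$ or $A_5$. The Sylow 2-subgroups of these groups are generated by involutions, so $S$ lies in the first factor. Then $G_2<SO(3)$ has odd order and is cyclic. This proves the claim.

Let the pure unit quaternion $u$ span a rotation axis of the cyclic projection. Multiplication by $e^{\pi su}$ on the corresponding side is a flow commuting with $\Gamma$. Its time-one map is $-I$, so $(*)$ applies. ∎

This proves Proposition 2 when $\Gamma$ is finite.

## 4. Infinite fundamental group

Now $M$ is a Seifert bundle, which we take to be smooth, and $\Gamma$ is infinite. We shall repeatedly use the following observation.

> $(**)$ A central element $z$ of a cocompact group of isometries has bounded displacement.

This holds because $x\mapsto d(x,zx)$ is continuous and invariant under the group.

### 4.1 The flow along the fibres

Choose a Riemannian metric on $M$. The local models show that the length of the regular fibres extends to a smooth positive function $\ell$ on $M$. Orient the lifted fibres in $X$ coherently, and let $\varphi_s$ be the flow along them at speed $\ell$. Then $t=\varphi_1$ is a deck transformation representing the regular fibre. There is a homomorphism $\varepsilon:\Gamma\to\{\pm1\}$ with
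$$\gamma\varphi_s\gamma^{-1}=\varphi_{\varepsilon(\gamma)s},\qquad\text{and so}\qquad\gamma t\gamma^{-1}=t^{\varepsilon(\gamma)}.$$
By (C), $t$ has infinite order.

Suppose first that $C\le\langle t\rangle$. Then a non-trivial power of $t$ is central, so $\varepsilon$ is trivial. By $(*)$, $t$ is realised. Hence $C=\langle t\rangle\cong\mathbb Z$, as required.

**For the rest of the proof, fix $z\in C\setminus\langle t\rangle$.**

Since $\langle t\rangle\cong\mathbb Z$ acts properly, the flow $\varphi$ is a proper, and hence free, action of $\mathbb R$. Its orbit map $X\to W$, written $x\mapsto\bar x$, is thus a principal $\mathbb R$-bundle over a simply connected surface.

The group $Q=\Gamma/\langle t\rangle$ acts cocompactly on $W$. The action is proper because $Q$ acts properly on the circle bundle $X/\langle t\rangle$ over $W$. It is faithful because a line over a regular fibre has stabiliser $\langle t\rangle$ in $\Gamma$. Write $\bar\gamma$ for the image of $\gamma$ in $Q$, so that $\bar z\neq1$.

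Give $W$ a $Q$-invariant metric as in (D). Being complete and simply connected, $W$ is a closed convex region in $S^2$, $\mathbb R^2$ or $\mathbb H^2$, bounded by a possibly empty family of disjoint complete geodesics.

### 4.2 The central element forces a product geometry

**Lemma 5.** *$W$ is a sphere, a hemisphere, a Euclidean strip or the Euclidean plane. Moreover, $t$ lies in an abelian subgroup $A$ of finite index in $\Gamma$.*

*Proof.* Suppose $W\subset\mathbb H^2$. Then $W$ contains a half-plane or has two boundary geodesics, so it has at least three ideal points. By $(**)$, $\bar z$ fixes all of them. This forces $\bar z=1$, a contradiction. A Euclidean half-plane has no cocompact group of isometries. This leaves the four listed surfaces.

Choose $y\in\Gamma$ as follows.

- If $W$ is compact, take $y=1$.
- If $W$ is a strip, take $\bar y$ to be a non-trivial translation.
- If $W$ is the plane, $\bar z$ is a translation by $(**)$. Take $\bar y$ to be an independent translation in the crystallographic group $Q$.

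In each case $\langle\bar z,\bar y^2\rangle$ acts cocompactly on $W$, so it has finite index in $Q$. Hence $A=\langle t,z,y^2\rangle$ has finite index in $\Gamma$. It is abelian because $z$ is central and $\varepsilon(y^2)=1$. ∎

**Lemma 6.** *There is a diffeomorphism $X\cong W\times\mathbb R$ under which $\Gamma<\operatorname{Isom}(W)\times\operatorname{Isom}(\mathbb R)$.*

*Proof.* Call a smooth function $h:X\to\mathbb R$ a *height* if $h(\varphi_sx)=h(x)+s$. Any height gives a diffeomorphism $x\mapsto(\bar x,h(x))$ onto $W\times\mathbb R$. So it suffices to find a height such that $h\circ\gamma-\varepsilon(\gamma)h$ is constant for each $\gamma\in\Gamma$. Principal $\mathbb R$-bundles are trivial, so some height $h_0$ exists. We average it twice.

Since $A$ is abelian and $t$ has infinite order, $\varepsilon$ is trivial on $A$, and there is a homomorphism $\lambda:A\to\mathbb R$ with $\lambda(t)=1$. The group $\bar A=A/\langle t\rangle$ acts properly and cocompactly on $W$. So there is a compactly supported smooth function $f$ on $W$ with $\sum_{\bar a\in\bar A}f(\bar aw)=1$ for all $w$. Put
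$$h_1(x)=\sum_{\bar a\in\bar A}f(\bar a\bar x)\,\bigl(h_0(ax)-\lambda(a)\bigr).$$
The sum is locally finite, and each term is unchanged when the lift $a$ of $\bar a$ is replaced by $ta$. Thus $h_1$ is a well-defined height. Reindexing the sum gives
$$h_1\circ a=h_1+\lambda(a)\qquad(a\in A).$$

Next write $\Gamma=A\gamma_1\sqcup\dots\sqcup A\gamma_n$ and put
$$h=\frac1n\sum_{i=1}^n\varepsilon(\gamma_i)\,h_1\circ\gamma_i.$$
This is an average of heights, so it is a height. Given $\gamma\in\Gamma$, write $\gamma_i\gamma=a_i\gamma_{\sigma(i)}$ with $a_i\in A$ and $\sigma$ a permutation. Then $\varepsilon(\gamma_i)=\varepsilon(\gamma)\varepsilon(\gamma_{\sigma(i)})$, and so
$$h\circ\gamma=\varepsilon(\gamma)\,h+\frac1n\sum_{i=1}^n\varepsilon(\gamma_i)\lambda(a_i).$$
The last term is constant, as required. ∎

### 4.3 The sphere and the hemisphere

Suppose $W$ is compact, and write $z=(\bar z,\tau)$. By $(**)$, $\tau$ is a translation of $\mathbb R$. Since $z$ preserves orientation, $\bar z$ is a rotation and has a fixed point. As $z$ acts freely, $\tau\ne\mathrm{id}$.

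The image of $\Gamma$ in $\operatorname{Isom}(\mathbb R)$ commutes with $\tau$, so it consists of translations. It is discrete because $W$ is compact. The kernel acts freely on $W$, with quotient $F=D^2$, $S^2$ or $\mathbb{RP}^2$. Hence $M$ is the mapping torus of an isometry of $F$.

The isometry group of $F$ is $O(2)$, $O(3)$ or $SO(3)$ respectively. After an isotopy, the monodromy is therefore the identity or a reflection of $D^2$ or $S^2$. The suspension flow is then periodic. Its regular orbit runs once around the base circle for the identity, and twice for a reflection. In both cases this orbit generates $\Gamma^+\cong\mathbb Z$. So $C=\Gamma^+\cong\mathbb Z$, and all its elements are realised.

### 4.4 The strip and the plane

In the remaining case, $X=\mathbb R^2\times J$, where $J$ is a compact interval or $\mathbb R$, and $\Gamma$ acts by Euclidean isometries.

Let $c\in C$. By $(**)$, the linear part of $c$ fixes $\mathbb R^2$ pointwise. It has determinant $1$, so it is the identity. It follows that

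> $C$ consists exactly of the translations $x\mapsto x+v$ in $\Gamma$ for which $v$ is fixed by the linear parts of all elements of $\Gamma$.

For such $v$, the flow $x\mapsto x+sv$ preserves $X$ and commutes with $\Gamma$. By $(*)$, every element of $C$ is realised.

Being a discrete group of translations, $C$ is free abelian. If it has rank one, we are done. Otherwise, after rotating coordinates if $J=\mathbb R$, we may assume that $C$ contains two translations spanning the factor $\mathbb R^2$. Every $\gamma\in\Gamma$ then acts as a translation on $\mathbb R^2$ and as an isometry $\rho(\gamma)$ on $J$.

The kernel $L$ of $\rho$ is a lattice in $\mathbb R^2$. Put $T=\mathbb R^2/L$ and $\Delta=\Gamma/L$, so that
$$M=(T\times J)/\Delta.$$
The group $\Delta$ acts on $J$ faithfully and cocompactly, and it acts properly because $T$ is compact. So $\Delta$ is trivial or $\mathbb Z/2$ if $J$ is compact, and is $\mathbb Z$ or the infinite dihedral group if $J=\mathbb R$.

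An element of $\Delta$ that reflects $J$ has order two and acts freely on $T\times J$. It therefore translates $T$ by one of its three points of order two. The group $GL_2(\mathbb Z)$ induces every permutation of these points. We may thus choose coordinates $(x,y,s)$ on $T\times J$, with $x,y\in\mathbb R/\mathbb Z$, so that the first generating reflection, if there is one, is
$$\alpha(x,y,s)=(x+\tfrac12,\;y,\;-s).$$
The second, if there is one, is either
$$\beta(x,y,s)=(x+\tfrac12,\;y,\;1-s)\qquad\text{or}\qquad\mu(x,y,s)=(x,\;y+\tfrac12,\;1-s).$$
This leaves five possibilities. The last column follows from the description of $C$ above.

| $J$ | $\Delta$ | $M$ | $C$ |
|---|---|---|---|
| $[-1,1]$ | $1$ | $T^2\times I$ | $L\cong\mathbb Z^2$ |
| $[-1,1]$ | $\langle\alpha\rangle$ | $\mathbb M\times S^1$ | $L\cong\mathbb Z^2$ |
| $\mathbb R$ | $\mathbb Z$ | $T^3$ | $\Gamma\cong\mathbb Z^3$ |
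| $\mathbb R$ | $\langle\alpha,\beta\rangle$ | $\mathbb K\times S^1$ | $L\cong\mathbb Z^2$ |
| $\mathbb R$ | $\langle\alpha,\mu\rangle$ | the mapping torus in the Theorem | $L\cong\mathbb Z^2$ |

In the second and fourth rows, $y$ is the coordinate on the factor $S^1$. In the third row, $\Gamma$ consists of translations.

In the last row, $y$ modulo $\frac12$ fibres $M$ over a circle. The fibre is the quotient of the cylinder $y=0$ by $\alpha$ and $\mu\alpha\mu$, which act on $s$ as the reflections in $0$ and $1$. It is thus the annulus $0\le s\le1$ with antipodal points identified on each boundary circle. This is a Klein bottle, made of the Möbius bands $s\le\frac12$ and $s\ge\frac12$. The monodromy is $(x,s)\mapsto(x,1-s)$, which interchanges them.

All five actions are free. So each of the five manifolds does occur, with the stated group $C$. This completes the proof of Proposition 2, and hence of the Theorem. ∎
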